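\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[citecolor=blue, colorlinks=true, linkcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newcommand{\uU}{\mathcal U}
\newcommand{\vV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\XX}{\mathsf X}
\newcommand{\KK}{\mathsf K}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\DD}{\mathsf D}
\newcommand{\HH}{\mathsf H}
\renewcommand{\AA}{\mathsf A}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\ri}{ri}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

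\title[Restoring contraction]{Restoring contraction when rewards are unbounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    We show that Bellman operators with rewards unbounded below are
    contractions, under broad conditions, once the distance between value
    functions is measured partly in resources and partly in utility. For concave
    problems whose utility is bounded above and has bounded relative risk
    aversion, contraction holds if and only if lifetime utility stays finite at
    some larger discount factor. The modulus is sharp, and the restriction on
    utility cannot be dropped. When the agent has a liquid asset, concavity is
    not needed, so that discrete choices, fixed costs and spells of zero income
    are all admitted.
\end{abstract}

\maketitle

\section{Introduction}

The contraction theorem of \citet{blackwell} identifies the value function among
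the solutions of the Bellman equation, supplies an algorithm for computing it,
and bounds the error of that algorithm. It does not cover logarithmic utility or
CRRA utility with risk aversion above one, which are the usual specifications in
quantitative work. \citet{ms} and \citet{mst} recover a contraction for such
utilities by transforming the Bellman equation. Their method requires the
expectation of tomorrow's best reward to be bounded below, whatever the agent
does today. This fails whenever the agent is able to ruin herself, as she can in
cake eating, in the neoclassical growth model, and in savings problems with a
risk of zero income.

This paper obtains a contraction for these problems and determines when one is
available. The Bellman operator is left unchanged. We call two value functions
close if a small reserve of resources, together with a small transfer of
utility, compensates for replacing either by the other. The resulting metric is
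complete. To verify contraction, one needs a single good way of managing the
reserve, and ruinous actions play no role. There are three main results.
\begin{enumerate}
    \item Consider a concave stochastic problem, in any finite dimension, with
        discount factor $\beta$ and utility that is bounded above and has
        relative risk aversion at most $\gamma$. If lifetime utility is finite
        at some discount factor $\lambda > \beta$, then the Bellman operator is
        a contraction of modulus $(\beta/\lambda)^{1/\gamma}$ on a complete
        metric space of diameter at most one. A weight function extends the
        result to rewards that are also unbounded above
        (Theorem~\ref{t:concave}).
    \item Existence of such a $\lambda$ is necessary, even for pointwise
        geometric convergence of value function iteration
        (Theorem~\ref{t:nec}). The exponent $1/\gamma$ cannot be improved. The
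        elasticity bound through which risk aversion enters the proof is also
        necessary, since every utility function that violates it admits
        arbitrarily slow convergence (Proposition~\ref{p:slow}).
    \item If the agent can save in a liquid asset, then the Bellman operator is a
        contraction with no concavity at all, under a condition on the return to
        that asset alone. The condition is the weakest possible one of this kind
        (Theorem~\ref{t:liquid}).
\end{enumerate}
We also obtain explicit error bounds and a way to turn an approximate value
function into a plan with a guaranteed payoff. Preferences are additively
separable throughout.

The earlier work closest in purpose follows two routes. The first controls a
weight function, or a family of seminorms, along every feasible action. It
includes the weighted norms of \citet{wessels}, \citet{boyd} and \citet{toda},
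and the stochastic local contractions of \citet{mn} and \citet{rz}. Such control
is generally unavailable when feasible actions lead to arbitrarily bad states.
The second uses a logarithmic or Thompson metric between two comparable bounding
functions. \citet{rzrp} and \citet{mv} treat deterministic problems that are
unbounded below in this way, and \citet{psm} treat dual Bellman operators. We do
not require comparable bounds. There are also results that exploit particular
structure, such as homogeneity \citep{as}, bounds on the consumption share
\citep{carroll}, or an Euler equation \citep{ls}.

Other authors do without contraction. \citet{schal} and \citet{jn} show that the
value function solves the Bellman equation under weak conditions, and we use a
version of their result. \citet{kam14}, \citet{blv} and \citet{psy} study
uniqueness and convergence by order-theoretic methods, which in general give no
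rate.

Some of the ingredients have precedents. \citet{brazdil} and \citet{aa} obtain
contractions by inverting a value function, so that distance is measured in
wealth and discounting comes from the interest rate. Our metric combines that
form of discounting with Blackwell's. Its simplest case is the L\'evy metric of
probability theory, and its general form resembles the interleaving distance of
\citet{chazal}. The perturbation in the proof of Theorem~\ref{t:nec} is of the
kind used to derive transversality conditions \citep{kam05}. The role of the
elasticity bound recalls that of asymptotic elasticity in \citet{ks}.

Section~\ref{s:ea} introduces the metric through three examples.
Section~\ref{s:gf} states the general results, and Section~\ref{s:app} applies
them to the examples. Proofs are collected in the appendix.

\section{Example Applications}
\label{s:ea}

Throughout the paper, $p > 0$ and $\gamma := 1 + p$. CRRA utility means
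$u(c) = -c^{-p}$, which has relative risk aversion $\gamma$. The exogenous state
$\{z_t\}$ is Markov, and primes denote next period values.

\subsection{Application 1: Optimal Savings}
\label{ss:os}

A household with wealth $w \geq 0$ earns gross return $R > 0$ and income
$\xi(z) \geq 0$. Its Bellman operator is
\begin{equation*}
    Tv(w,z) = \max_{0 \leq c \leq w}
    \left\{ u(c) + \beta \, \EE_z v(R(w-c) + \xi(z'), z') \right\}.
\end{equation*}
The difficulty is already visible in cake eating, where $\xi = 0$ and $u$ is
CRRA. Direct maximization gives, for $a \geq 0$,
\begin{equation}
    \label{eq:cake}
    T(-a w^{-p}) = -(1 + \theta_0 a^{1/\gamma})^\gamma \, w^{-p},
    \qquad \theta_0 := (\beta R^{-p})^{1/\gamma}.
\end{equation}
The coefficient on the right has infinite slope at $a = 0$. Hence $T$ is not
Lipschitz under any norm, even on this one-dimensional family.

Now let $R > 1$, let income be arbitrary, and let
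$u \colon \RR_+ \to [-\infty,\infty)$ be any increasing continuous function that
is bounded above and finite on $(0,\infty)$. Set $\theta := \max\{\beta, 1/R\}$
and suppose that two candidate value functions satisfy
\begin{equation}
    \label{eq:levy}
    v(w,z) \leq g(w + \delta, z) + \delta \quad \text{for all } (w,z).
\end{equation}
A household with wealth $w + \theta\delta$ can save $\delta/R$ more than one with
wealth $w$ while consuming no less. It then enters the next period richer by
$\delta$. Therefore
\begin{equation*}
    Tv(w,z) \leq Tg(w + \theta\delta, z) + \theta\delta
    \quad \text{for all } (w,z).
\end{equation*}
Let $d(v,g)$ be the infimum of the $\delta$ for which \eqref{eq:levy} holds in
both directions. This is the L\'evy distance, and we have shown that
$d(Tv,Tg) \leq \theta d(v,g)$. Moreover, $T0 = u$ lies at finite distance from
$0$, however fast $u$ diverges at the origin.

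\subsection{Application 2: Discrete Choice with Risky Returns}
\label{ss:dc}

Suppose the household also has a status $h$, such as its job or house, and picks
an option $i$, such as retiring or moving. Both range over finite sets.
Consumption $c \geq 0$ and saving $b \geq 0$ satisfy
\begin{equation*}
    c + b + e(h,i,z) \leq w
    \quad \text{and} \quad
    w' = R(z,z') \, b + \xi(h,i,z,z').
\end{equation*}
Here $R > 0$, $\xi \geq 0$, and at each $(h,z)$ some option has cost $e \leq 0$.
The new status $h'$ is a function of $(h,i,z,z')$. The reward is
$-c^{-p} + \chi(h,i,z)$ with $\chi$ bounded. All of these functions are Borel.

The problem is not concave. Also, the preceding argument fails, because a
reserve can shrink. We therefore allow reserves of every size and ask for more
utility when the reserve is smaller:
\begin{equation*}
    v(w,h,z) \leq g(w + \delta y, h, z) + \delta (1 + y^{-p})
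    \quad \text{for all } y > 0.
\end{equation*}
A reserve $\theta\delta y$ that is saved becomes $\delta y'$, where
$y' = \theta R y$. With {\sc iid} returns, the discounted expected transfer next
period is $\beta\delta(1 + \theta^{-p} y^{-p} \, \EE R^{-p})$. This is at most
$\theta\delta(1 + y^{-p})$ when $\theta \geq \beta$ and
$\theta^\gamma \geq \beta \, \EE R^{-p}$. We thus expect a contraction whenever
$\beta \, \EE R^{-p} < 1$.

\subsection{Application 3: Stochastic Growth}
\label{ss:sg}

A planner with CRRA or logarithmic utility chooses $c, k' \geq 0$ subject to
\begin{equation*}
    c + k' \leq z k^\nu + \mu k,
    \qquad \ln z' = \rho \ln z + \zeta',
\end{equation*}
where $0 < \nu < 1$, $0 \leq \mu \leq 1$, $|\rho| < 1$ and $\{\zeta_t\}$ is
{\sc iid} normal. No asset has a linear return. Since the technology is convex,
however, the planner can set aside a fraction $\epsilon$ of the whole economy and
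run it according to a fixed plan. Total consumption is then at least $\epsilon$
times consumption under that plan, whatever happens in the rest of the economy.
This fraction will serve as the reserve.

\section{General Formulation}
\label{s:gf}

We first prove a contraction theorem for an abstract reserve. We then construct
reserves from primitives, and show that the conditions used in these
constructions are necessary.

\subsection{Theory}
\label{ss:t}

A dynamic program has the following components:
\begin{itemize}
    \item a state space $\XX = \KK \times \ZZ$ with elements $x = (k,z)$, where
        $\KK$ is a Borel subset of $\RR^N$ and $\ZZ$ is a Borel subset of a
        Polish space,
    \item a Borel stochastic kernel on $\ZZ$ that governs $\{z_t\}$,
    \item a correspondence $\Gamma$ from $\XX$ to a Euclidean action space $\AA$
        that has nonempty compact values and Borel graph $\DD$, and is upper
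        hemicontinuous in $k$,
    \item a Borel reward $r \colon \DD \to [-\infty,\infty)$ that is upper
        semicontinuous (usc) in $(k,a)$,
    \item a Borel law of motion $k' = F(x,a,z') \in \KK$ that is continuous in
        $(k,a)$, and
    \item a discount factor $\beta \in (0,1)$.
\end{itemize}
No continuity in $z$ is required. We call $x' := (F(x,a,z'), z')$ the
\emph{successor} of $(x,a)$. The first assumption bounds rewards from above only.

\begin{assumption}
    \label{a:up}
    There are a Borel function $\kappa \colon \XX \to [0,\infty)$ and an
    $\alpha \in (0,1)$ with
    \begin{equation*}
        r(x,a) \leq (1-\alpha) \kappa(x)
        \quad \text{and} \quad
        \beta \, \EE_{x,a} \kappa(x') \leq \alpha \kappa(x)
        \quad \text{on } \DD.
    \end{equation*}
    Both $\kappa(x)$ and $\EE_{x,a} \kappa(x')$ are continuous in $(k,a)$.
\end{assumption}

If $r$ is bounded above, we can take $\kappa$ constant and $\alpha = \beta$. If
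$r \leq 0$, we can take $\kappa = 0$ and $\alpha$ as small as we please.

A \emph{policy} is a Borel selection $\sigma$ from $\Gamma$. Its lifetime value is
$v_\sigma(x) := \sum_{t \geq 0} \beta^t \EE_x r(x_t, \sigma(x_t))$, and the value
of a history dependent plan is defined in the same way. The \emph{value function}
is $v^* := \sup_\sigma v_\sigma$, and $\sigma$ is \emph{optimal} if
$v_\sigma = v^*$. Let $\uU$ be the set of Borel functions
$v \colon \XX \to [-\infty,\infty)$ that are usc in $k$ and satisfy
$v \leq \kappa$. The Bellman operator acts on $\uU$ by
\begin{equation*}
    Tv(x) := \max_{a \in \Gamma(x)}
    \left\{ r(x,a) + \beta \, \EE_{x,a} v(x') \right\}.
\end{equation*}
A policy that attains the maximum at every $x$ is \emph{$v$-greedy}. Under
Assumption~\ref{a:up}, optimal policies exist and are exactly the $v^*$-greedy
ones (Lemma~\ref{l:std}). What remains is to identify and compute $v^*$.

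For $y \in \RR^N$, write $x + y := (k+y, z)$. A \emph{gauge} consists of two
objects.
\begin{itemize}
    \item The first is a set of \emph{reserves} $Y(z) \subset \RR^N$ for each
        $z$. The correspondence $Y$ has a Borel graph and a Borel selection
        $y^\circ$, and $\KK + \delta Y(z) \subset \KK$ for all $\delta > 0$.
    \item The second is a Borel \emph{transfer} $\psi(y,x) \in [0,\infty)$,
        defined for $y \in Y(z)$. It is continuous in $k$, and
        $\psi(y,x) \leq \psi(y, x + \delta y)$ for all $\delta > 0$.
\end{itemize}
For $v, g \colon \XX \to [-\infty,\infty)$ and $\delta > 0$, write
$v \preceq_\delta g$ if
\begin{equation}
    \label{eq:rel}
    v(x) \leq g(x + \delta y) + \delta \psi(y, x + \delta y)
    \quad \text{for all } x \in \XX \text{ and } y \in Y(z).
\end{equation}
Write $v \approx_\delta g$ if $v \preceq_\delta g$ and $g \preceq_\delta v$. The
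candidate space and the distance are
\begin{equation*}
    \vV := \{ v \in \uU : v \preceq_\delta v \text{ for all } \delta > 0 \}
    \quad \text{and} \quad
    d(v,g) := \inf \{ \delta > 0 : v \approx_\delta g \}.
\end{equation*}
Note that $0 \in \vV$. We allow $d$ to take the value $+\infty$.

The next assumption says that an agent who holds a reserve can imitate one who
does not, and that the reserve grows by the factor $1/\theta$ while she does so.

\begin{assumption}
    \label{a:res}
    There are a gauge and a $\theta \in (0,1)$ with the following property. Let
    $(x,a) \in \DD$ have successor $x'$, and let $y \in Y(z)$ and $\delta > 0$.
    Then there are an action $\tilde a \in \Gamma(x + \theta\delta y)$ and a
    random vector $y'$ such that, almost surely, $y' \in Y(z')$ and the successor
    of $(x + \theta\delta y, \tilde a)$ is $x' + \delta y'$. Moreover,
    \begin{equation}
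        \label{eq:drift}
        r(x,a) + \beta\delta \, \EE_z \psi(y', x' + \delta y')
        \leq r(x + \theta\delta y, \tilde a)
        + \theta\delta \, \psi(y, x + \theta\delta y),
    \end{equation}
    and the expectation is finite. The action $\tilde a$ is Borel in
    $(x,a,y,\delta)$, and $y'$ is Borel in $(x,a,y,\delta,z')$.
\end{assumption}

Given $v \in \uU$, $\delta > 0$ and an initial state $x_0 + \delta y_0$, we define
the \emph{reserve plan} for $v$ as follows. When the state is $x_t + \delta y_t$,
the agent releases the fraction $1-\theta$ of her reserve and finds the action
$a_t$ of a $v$-greedy policy at $\tilde x_t := x_t + (1-\theta)\delta y_t$. She
then takes the action $\tilde a$ that Assumption~\ref{a:res} associates with
$(\tilde x_t, a_t, y_t, \delta)$. The next state is $x_{t+1} + \delta y_{t+1}$,
where $x_{t+1}$ is the successor of $(\tilde x_t, a_t)$ and $y_{t+1} = y'$.

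\begin{theorem}
    \label{t:main}
    If Assumptions~\ref{a:up} and \ref{a:res} hold, then
    \begin{enumerate}
        \item $d$ is a complete metric on $\vV$, $T\vV \subset \vV$, and
            $d(Tv,Tg) \leq \theta \, d(v,g)$ for all $v, g \in \vV$.
        \item If $d(T^j 0, T^{j+1} 0) < \infty$ for some $j \geq 0$, then $v^*$ is
            the unique fixed point of $T$ in
            $\vV_0 := \{ v \in \vV : d(v, T^j 0) < \infty \}$, and
            \begin{equation*}
                d(T^n v, v^*) \leq \frac{\theta^n}{1-\theta} \, d(v,Tv)
                \quad \text{for all } v \in \vV_0 \text{ and } n \geq 0.
            \end{equation*}
        \item If $v \in \vV$ and $\delta > d(v,Tv)/(1-\theta)$, then the reserve
            plan for $v$ that starts from $x + \delta y$ has lifetime value at
            least $v(x) - \delta\psi(y, x + \delta y)$.
    \end{enumerate}
\end{theorem}

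The gauge with no reserve, $Y = \{0\}$ and $\psi = \kappa \geq 1$, satisfies
Assumption~\ref{a:res} with $\theta = \alpha$. In that case $d$ is the weighted
supremum distance, and $j = 0$ gives the contractions of \citet{blackwell} and
\citet{wessels}. The condition of \citet{ms}, that $\EE_{x,a} T0(x')$ be bounded
below, implies $d(T0, T^2 0) < \infty$ and so corresponds to $j = 1$.

In part (3), the reserve plan cannot be replaced by the greedy policy. For every
$n$, the $T^n 0$-greedy policy can have value $-\infty$ at a state where $v^*$ is
finite.\footnote{Give a CRRA agent a cake $k > 0$ with return one and a perishable
unit endowment that lasts for a known number $z$ of periods. If $z \geq n+1$ and
$(1+k)^{-\gamma} > \beta$, the $T^n 0$-greedy policy eats the whole cake at once,
so consumption is eventually zero. Theorem~\ref{t:concave} below applies to this
problem.}

\subsection{Sufficient Conditions}
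\label{ss:suff}

Let $\DD_z := \{(k,a) : a \in \Gamma(k,z)\}$. We call a program \emph{concave} if,
for each $z$, the set $\DD_z$ is convex, $r$ is concave on $\DD_z$, $F$ is affine
in $(k,a)$, and $\kappa$ is concave in $k$. Then $\KK$ is convex, and $\ri \KK$
denotes its relative interior. Nonlinear technologies are included by making
next period's stocks part of the action, as in Section~\ref{ss:sg}.

\begin{assumption}
    \label{a:con}
    The program is concave. There is a Borel \emph{loss}
    $\ell \colon \DD \to [0,\infty]$, lower semicontinuous in $(k,a)$, such that
    $r \geq -\ell$ and, for each $z$,
    \begin{equation}
        \label{eq:mix}
        \ell((1-\epsilon) \omega + \epsilon \bar\omega)
        \leq \epsilon^{-p} \ell(\bar\omega)
        \quad \text{for all } \omega, \bar\omega \in \DD_z
        \text{ and } \epsilon \in (0,1].
    \end{equation}
\end{assumption}

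Suppose that $r = u(c)$, where $c$ is a nonnegative, continuous and concave
function of $(k,a)$, and $u$ is increasing, continuous and concave. If
$u \leq 0$, then \eqref{eq:mix} holds with $\ell = -r$ under the elasticity bound
\begin{equation}
    \label{eq:el}
    |u(\epsilon c)| \leq \epsilon^{-p} |u(c)|
    \quad \text{for all } c > 0 \text{ and } \epsilon \in (0,1].
\end{equation}
This bound holds when $\sup u = 0$ and relative risk aversion is at most $\gamma$,
as one sees by integrating $u'(\epsilon s) \leq \epsilon^{-\gamma} u'(s)$ over
$s \geq c$. If $u = \ln$, then \eqref{eq:mix} holds for every $p > 0$ with
$\ell = 1/p + \max\{-\ln c, 0\}$, because
$1 + p \ln(1/\epsilon) \leq \epsilon^{-p}$.

For $\lambda > 0$, let
$J_\lambda(x) := \inf_\sigma \sum_{t \geq 0} \lambda^t \EE_x \ell(x_t, \sigma(x_t))$
be the least lifetime loss at discount factor $\lambda$. The key condition is that
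\begin{equation}
    \label{eq:fin}
    \text{for some } \lambda > \beta \text{ and every } z, \text{ there is a } k
    \text{ with } J_\lambda(k,z) < \infty.
\end{equation}
It can be checked by evaluating one policy, and it involves no uniform bound over
states. Given such a $\lambda$, set $J := J_\lambda$ and
\begin{equation*}
    \cC := \{ v \in \uU : v \text{ is concave in } k \text{ and } v \geq -J \}.
\end{equation*}
For $v, g \in \cC$, let $d(v,g)$ be the infimum of the $\delta > 0$ such that
\begin{equation}
    \label{eq:dc}
    (1-\epsilon) v(k,z) \leq g(k_\epsilon, z)
    + (\epsilon + \delta^\gamma \epsilon^{-p}) J(\bar k, z)
    + \delta \kappa(k_\epsilon, z),
\end{equation}
and likewise with $v$ and $g$ exchanged, whenever $\epsilon \in (0,1)$,
$J(\bar k, z) < \infty$ and $k_\epsilon = (1-\epsilon) k + \epsilon \bar k$. The
appendix shows that this is the distance of Section~\ref{ss:t} for a gauge whose
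reserves are fractions of the economy.

\begin{theorem}
    \label{t:concave}
    Let Assumptions~\ref{a:up} and \ref{a:con} and condition \eqref{eq:fin} hold,
    and set
    \begin{equation}
        \label{eq:theta}
        \theta := \max \left\{ \alpha, \; (\beta/\lambda)^{1/\gamma} \right\}.
    \end{equation}
    Then $J$ is finite on $\ri \KK \times \ZZ$, and the following statements are
    true.
    \begin{enumerate}
        \item $(\cC, d)$ is a complete metric space of diameter at most one that
            contains $0$ and $v^*$, and $T$ is a contraction of modulus $\theta$
            on it.
        \item $v^*$ is the only fixed point of $T$ in
            $\{v \in \uU : v \geq -J\}$.
        \item At every state where $J$ is finite,
        \begin{enumerate}
            \item $|v - g| \leq 2 \, d(v,g) (J + \kappa)$ for all $v, g \in \cC$,
            \item $|T^n v - v^*| \leq 2 \theta^n (J + \kappa)$ for all
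                $v \in \uU$ with $v \geq -J$, and
            \item if $v \in \cC$ and $\theta^n/(1-\theta) < \delta < 1$, then a
                reserve plan for $T^n v$ has lifetime value at least
                $v^* - 4\delta(J + \kappa)$.
        \end{enumerate}
    \end{enumerate}
\end{theorem}

Next we drop concavity. Let $\KK = \RR_+ \times \HH$, write $k = (w,h)$, and, for
a scalar $s > 0$, let $x + s$ denote the state with $s$ added to $w$.

\begin{assumption}
    \label{a:liq}
    There is a Borel return $R(z,z') > 0$ such that, for each $(x,a) \in \DD$ and
    $s > 0$, some $\tilde a \in \Gamma(x+s)$, Borel in $(x,a,s)$, gives reward
    $r(x+s, \tilde a) \geq r(x,a)$ and successor $x' + R(z,z') s$. In addition,
    $\kappa$ is nondecreasing in $w$, and $T0 \geq -M(\kappa + w^{-p})$ for some
    constant $M$.
\end{assumption}

Thus extra cash can be saved without disturbing any other choice, and current
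utility is at worst of CRRA order in cash. With $R_t := R(z_{t-1}, z_t)$, the
counterpart of \eqref{eq:fin} is that, for some $\lambda > \beta$,
\begin{equation}
    \label{eq:ret}
    \phi(z) := \sum_{t \geq 0} \lambda^t \, \EE_z (R_1 \cdots R_t)^{-p} < \infty
    \quad \text{for all } z.
\end{equation}
This always holds when $R \geq 1$. With {\sc iid} returns it is equivalent to
$\beta \, \EE R^{-p} < 1$. For a finite chain with transition matrix $P$, it says
that the matrix with entries $\beta P(z,z') R(z,z')^{-p}$ has spectral radius
below one.

\begin{theorem}
    \label{t:liquid}
    Let Assumptions~\ref{a:up} and \ref{a:liq} and condition \eqref{eq:ret} hold,
    and define $\theta$ by \eqref{eq:theta}.
    \begin{enumerate}
        \item All conclusions of Theorem~\ref{t:main} hold with $j = 0$, cash
            reserves $Y = (0,\infty)$, and
            $\psi(y,x) = \phi(z) y^{-p} + \kappa(x)$.
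        \item Let $v \in \uU$ satisfy $v \geq -M'(\kappa + \phi \, w^{-p})$ for
            some constant $M'$. If $Tv = v$, then $v = v^*$. In any case, for each
            $(h,z)$, we have $T^n v - v^* = O(\theta^n)$ at almost every $w > 0$.
    \end{enumerate}
    Conversely, if \eqref{eq:ret} fails for every $\lambda > \beta$, then CRRA cake
    eating with return $R$ satisfies Assumptions~\ref{a:up} and \ref{a:liq} but
    has none of the properties (a)--(c) in Theorem~\ref{t:nec} below.
\end{theorem}

\subsection{Necessary Conditions}
\label{ss:nec}

We return to concave programs and take $r = -\ell$ and $\kappa = 0$. Fix an
optimal policy $\sigma^*$, and let
\begin{equation*}
    \tau_n(x) := \sum_{t \geq n} \beta^t \, \EE_x \ell(x_t, \sigma^*(x_t))
\end{equation*}
be the loss that it incurs from date $n$ onward. The next theorem determines the
error of value function iteration up to the factor $\gamma$, at every step and
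every state of finite value.

\begin{theorem}
    \label{t:nec}
    If Assumption~\ref{a:con} holds with $r = -\ell$ and $\kappa = 0$, then
    \begin{equation}
        \label{eq:tail}
        \tau_n \leq T^n 0 - v^* \leq \gamma \, \tau_n
        \quad \text{wherever $v^*$ is finite.}
    \end{equation}
    Moreover, the following statements are equivalent.
    \begin{enumerate}
        \item[(a)] Condition \eqref{eq:fin} holds.
        \item[(b)] $T$ is a contraction on some metric space of functions that
            contains $0$ and $v^*$, and on which evaluation at each point of
            $\ri \KK \times \ZZ$ is finite and Lipschitz.
        \item[(c)] There is a $\theta \in (0,1)$ such that, for each $z$ and some
            $k$, the value $v^*(k,z)$ is finite and
            $T^n 0(k,z) - v^*(k,z) = O(\theta^n)$.
    \end{enumerate}
\end{theorem}

Cake eating with $\theta_0 < 1$ shows that the constants are sharp. By
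\eqref{eq:cake},
\begin{equation*}
    v^* = -(1-\theta_0)^{-\gamma} w^{-p}
    \quad \text{and} \quad
    T^n 0 = (1 - \theta_0^n)^\gamma \, v^*.
\end{equation*}
The same formula shows that $J_\lambda$ is finite exactly when $\lambda < R^p$.
The moduli $(\beta/\lambda)^{1/\gamma}$ in Theorems~\ref{t:concave} and
\ref{t:liquid} therefore decrease to $\theta_0$, which is the true rate of
convergence. The optimal saving rate is $\theta_0$, so
$\tau_n = \theta_0^n |v^*|$ and $(T^n 0 - v^*)/\tau_n \to \gamma$.

Finally, the utility functions for which (a) always implies (c) are exactly
those that satisfy \eqref{eq:el} for some $p$.

\begin{proposition}
    \label{p:slow}
    Let $u \colon \RR_+ \to [-\infty,-1]$ be nondecreasing, concave, continuous
    and finite on $(0,\infty)$, and suppose that \eqref{eq:el} fails for every
    $p$. Fix $\beta \in (0,1)$ and a sequence $\eta_n \to 0$. Then there is a
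    concave program with $\KK = [0,1]$ and $r = -\ell = u(c)$, where $c$ is affine
    in $(k,a)$, such that
    \begin{enumerate}
        \item $J_\lambda(1,z) < \infty$ for all $z$ and all $\lambda < 1$, but
        \item for some $z_0$ and infinitely many $n$, we have
            $T^n 0(k,z_0) - v^*(k,z_0) \geq \eta_n$ for all $k$.
    \end{enumerate}
\end{proposition}

\section{Applications}
\label{s:app}

\subsection{Optimal Savings (Continued)}

Let $R > 1$. The argument in Section~\ref{ss:os} verifies
Assumption~\ref{a:res} with $Y = \{1\}$, $\psi = 1$ and
$\theta = \max\{\beta, 1/R\}$. Hence Theorem~\ref{t:main} applies with $j = 0$, for
every nonnegative income process and every utility function considered there.

The theorem also bounds discretization error. For a mesh $\eta > 0$, let
$\Pi v(w,z) := v(\eta \lfloor w/\eta \rfloor + \eta, z)$. The grid operator $\Pi T$
is a supremum norm contraction on the bounded members of $\uU$ that are
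nondecreasing in $w$. Its fixed point $v_\eta$ satisfies
$Tv_\eta(w,z) \leq v_\eta(w,z) \leq Tv_\eta(w+\eta,z)$. Thus
$d(v_\eta, Tv_\eta) \leq \eta$, and so $d(v_\eta, v^*) \leq \eta/(1-\theta)$.

Now let $R > 0$ be arbitrary and let $u$ be CRRA. Suppose that income is
{\sc iid}, equal to zero with probability $\pi \in (0,1)$ and at least $\xi_0 > 0$
otherwise. Under a constant saving rate $s \in (0,1)$, conditioning on the last
date of positive income gives
\begin{equation*}
    \EE \, c_t^{-p} \leq \left[ (1-s) \min\{w_0, \xi_0\} \right]^{-p}
    \sum_{i=0}^t \left[ \pi (sR)^{-p} \right]^i.
\end{equation*}
If $\beta\pi R^{-p} < 1$, then \eqref{eq:fin} follows by taking $s$ near one and
$\lambda$ near $\beta$. If $\beta\pi R^{-p} \geq 1$, then $v^* \equiv -\infty$,
because $c_t \leq R^t w_0$ with probability at least $\pi^t$. Hence
Theorem~\ref{t:concave} gives a contraction at every parameter value where
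lifetime utility is finite. (The threshold itself is known in the buffer stock
literature that follows \citet{carroll} as weak return impatience.)

\subsection{Discrete Choice with Risky Returns (Continued)}

Take $\kappa = \sup|\chi|/(1-\beta)$ and $\alpha = \beta$. The action $\tilde a$ in
Assumption~\ref{a:liq} adds the extra cash to saving and leaves $c$ and $i$
unchanged. Choosing an option with $e \leq 0$ shows that
$T0 \geq -w^{-p} - \kappa$. Theorem~\ref{t:liquid} therefore applies under
\eqref{eq:ret}. The modulus $\max\{\beta, (\beta/\lambda)^{1/\gamma}\}$ does not
depend on the options, their costs or the income process.

\subsection{Stochastic Growth (Continued)}

With action $a = (c,k')$, the program is concave. Under the policy
$c = k' = z k^\nu / 2$, started from $k_0 > 0$, the pair $(\ln c_t, \ln z_t)$ is a
stable Gaussian autoregression. Hence $\sup_t \EE_x c_t^{-p} < \infty$ for every
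$p > 0$, and \eqref{eq:fin} holds for every $\lambda \in (\beta,1)$. With CRRA
utility, Theorem~\ref{t:concave} gives a contraction of any modulus in
$(\beta^{1/\gamma}, 1)$. There is no restriction on $\beta$ or $\gamma$, and neither
capital nor the shock is truncated.

With logarithmic utility, the reward is also unbounded above. Both $\ln c$ and
$\ln(1+k')$ are at most $\ln(1+k) + |\ln z| + \ln 2$. For any
$\alpha \in (\beta,1)$, Assumption~\ref{a:up} is therefore satisfied by
\begin{equation*}
    \kappa(k,z) = M_1 \left( M_2 + \ln(1+k) + \frac{|\ln z|}{1 - |\rho|} \right)
\end{equation*}
when $M_1$ and $M_2$ are large. The loss $\ell = 1/p + \max\{-\ln c, 0\}$ is at most
$(1 + c^{-p})/p$, so \eqref{eq:fin} holds as before. Since $p > 0$ is arbitrary, we
obtain any modulus in $(\beta,1)$.

\section{Appendix}
\label{s:appendix}

We use the following selection theorem \citep[Corollary~1]{bp}. If a Borel set of
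pairs $(x,a)$ has nonempty compact sections, and a Borel function on it is usc in
$a$, then some Borel map $x \mapsto a$ attains the maximum at every $x$. The value
$-\infty$ is accommodated by composing with $\arctan$.

The first lemma is standard (cf.\ \citealp{schal,jn}). We give the proof because
we do not assume continuity in $z$.

\begin{lemma}
    \label{l:std}
    Under Assumption~\ref{a:up}, $T\uU \subset \uU$ and each $v \in \uU$ has a
    greedy policy. Moreover, $v^* \in \uU$, $Tv^* = v^*$ and $T^n 0 \to v^*$
    pointwise, and a policy is optimal if and only if it is $v^*$-greedy. When
    $r \leq 0$ and $\kappa = 0$, these claims hold for every discount factor
    $\beta > 0$.
\end{lemma}

\begin{proof}
    Fix $v \in \uU$. Fatou's lemma, applied to $\kappa - v \geq 0$, shows that the
    Borel function $r(x,a) + \beta \, \EE_{x,a} v(x')$ is usc in $(k,a)$. By the
    selection theorem, a greedy policy exists and $Tv$ is Borel. By Berge's theorem
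    $Tv$ is usc in $k$, and by Assumption~\ref{a:up} we have $Tv \leq \kappa$.

    It follows that $T^n \kappa$ decreases to some $\bar v \in \uU$. A decreasing
    limit of usc functions commutes with maximization over a compact set, so
    monotone convergence gives $T\bar v = \bar v$. Let
    $T_\sigma v(x) := r(x,\sigma(x)) + \beta \, \EE_{x,\sigma(x)} v(x')$. Since
    $0 \leq \beta^n \EE_x \kappa(x_n) \leq \alpha^n \kappa(x)$, every policy
    satisfies $v_\sigma = \lim_n T_\sigma^n \kappa \leq \bar v$. If $\sigma$ is
    $\bar v$-greedy, then $\bar v = T_\sigma^n \bar v \leq T_\sigma^n \kappa$, so
    $\bar v \leq v_\sigma$. Hence $\bar v = v^*$, and $v^*$-greedy policies are
    optimal. The converse follows from $v_\sigma = T_\sigma v_\sigma$. Induction
    gives $T^n 0 \leq T^n \kappa \leq T^n 0 + \alpha^n \kappa$, so $T^n 0 \to v^*$.
    The restriction $\beta < 1$ was not used.
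\end{proof}

\begin{lemma}
    \label{l:metric}
    For any gauge and any functions from $\XX$ to $[-\infty,\infty)$, the
    following statements are true.
    \begin{enumerate}
        \item If $v \preceq_\delta g$ and $g \preceq_\eta f$, then
            $v \preceq_{\delta+\eta} f$.
        \item If $g$ is usc in $k$ and $v \preceq_{\delta_n} g$ with
            $\delta_n \to 0$, then $v \leq g$.
        \item If $v$ is usc in $k$ and $v_n \approx_{\delta_n} v$ with
            $\delta_n \to 0$, then $v_n(x + \delta_n y^\circ(z)) \to v(x)$ for all
            $x$.
        \item $d$ is a complete metric on $\vV$, and $v \approx_\delta g$ whenever
            $v, g \in \vV$ and $\delta > d(v,g)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (1), apply \eqref{eq:rel} at $x$ and then at $x + \delta y$, with the same
    $y$, and use $\psi(y, x + \delta y) \leq \psi(y, x + (\delta+\eta) y)$. For
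    (2), take the limit superior in \eqref{eq:rel} with $y = y^\circ(z)$. With the
    same $y$, claim (3) follows from upper semicontinuity and
    \begin{equation*}
        v(x) - \delta_n \psi(y, x + \delta_n y)
        \leq v_n(x + \delta_n y)
        \leq v(x + 2\delta_n y) + \delta_n \psi(y, x + 2\delta_n y).
    \end{equation*}

    Members of $\vV$ satisfy $g \preceq_\eta g$ for all $\eta > 0$. Hence, by (1),
    the relation $v \approx_\delta g$ persists on $\vV$ when $\delta$ is increased.
    The triangle inequality follows from (1), and $d(v,g) = 0$ implies $v = g$ by
    (2).

    To prove completeness, let $\{v_n\}$ be Cauchy in $\vV$. After discarding
    finitely many terms, we can choose $\delta_n \to 0$ such that
    $v_n \approx_{\delta_n} v_i$ for all $i \geq n$. Define
    \begin{equation*}
        v(x) := \inf_n \inf_{y \in Y(z)}
        \left\{ v_n(x + \delta_n y) + \delta_n \psi(y, x + \delta_n y) \right\}.
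    \end{equation*}
    As an infimum of usc functions, $v$ is usc in $k$, and by construction
    $v \preceq_{\delta_n} v_n$. The relations $v_i \preceq_{\delta_n} v_n$ give
    $\limsup_i v_i \leq v$. Letting $i \to \infty$ in $v_n \preceq_{\delta_n} v_i$
    then gives $v_n \preceq_{\delta_n} v$. Thus $v_n \approx_{\delta_n} v$. By (3),
    $v$ is Borel and $v \leq \kappa$. By (1), $v \preceq_{2\delta_n + \eta} v$ for
    all $n$ and all $\eta > 0$. Hence $v \in \vV$ and $d(v_n, v) \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
    We first show that, for all $v, g \in \uU$,
    \begin{equation}
        \label{eq:step}
        v \preceq_\delta g \implies Tv \preceq_{\theta\delta} Tg.
    \end{equation}
    Fix $(x,a) \in \DD$ and $y \in Y(z)$, and take $\tilde a$ and $y'$ from
    Assumption~\ref{a:res}. By \eqref{eq:rel} and \eqref{eq:drift},
    \begin{align*}
        r(x,a) + \beta \, \EE_z v(x')
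        & \leq r(x,a) + \beta \, \EE_z g(x' + \delta y')
            + \beta\delta \, \EE_z \psi(y', x' + \delta y') \\
        & \leq r(x + \theta\delta y, \tilde a) + \beta \, \EE_z g(x' + \delta y')
            + \theta\delta \, \psi(y, x + \theta\delta y) \\
        & \leq Tg(x + \theta\delta y) + \theta\delta \, \psi(y, x + \theta\delta y).
    \end{align*}
    Maximizing over $a$ proves \eqref{eq:step}. Together with Lemmas~\ref{l:std}
    and \ref{l:metric}, this gives claim (1).

    For claim (2), the set $\vV_0$ is closed and invariant under $T$, and $d$ is
    finite on it. By Banach's theorem and Lemma~\ref{l:std}, we need only show that
    $v^* \in \vV_0$. If $\delta > d(T^j 0, T^{j+1} 0)/(1-\theta)$, then
    $T^j 0 \approx_\delta T^n 0$ for all $n \geq j$. Also,
    $T^n 0 \preceq_\eta T^n 0$ for all $\eta > 0$. Both relations are preserved
    under pointwise limits, and $T^n 0 \to v^*$. Hence $v^* \in \vV_0$.

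    For claim (3), let $\bar x_t := x_t + \delta y_t$ be the state under the
    reserve plan and let $r_t$ be the reward. Set
    $G_t := v(x_t) - \delta\psi(y_t, \bar x_t)$. Since
    $v \preceq_{(1-\theta)\delta} Tv$ and
    $\psi(y_t, \tilde x_t) \leq \psi(y_t, \bar x_t)$, we have
    \begin{equation*}
        G_t \leq r(\tilde x_t, a_t) + \beta \, \EE_t v(x_{t+1})
            - \theta\delta \, \psi(y_t, \bar x_t)
        \leq r_t + \beta \, \EE_t G_{t+1}.
    \end{equation*}
    The second inequality is \eqref{eq:drift} at $(\tilde x_t, a_t)$, because
    $\bar x_t = \tilde x_t + \theta\delta y_t$. As $v \in \vV$, we also have
    $G_n \leq v(\bar x_n) \leq \kappa(\bar x_n)$. Iterating gives
    $G_0 \leq \sum_{t<n} \beta^t \EE r_t + \alpha^n \kappa(\bar x_0)$, and we let
    $n \to \infty$.
\end{proof}

The results on concave programs use the following consequence of \eqref{eq:mix}.

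\begin{lemma}
    \label{l:mix}
    Under Assumption~\ref{a:con}, for all $\lambda > 0$, $k, \bar k \in \KK$,
    $z \in \ZZ$ and $\epsilon \in (0,1]$,
    \begin{equation*}
        J_\lambda((1-\epsilon) k + \epsilon \bar k, z)
        \leq \epsilon^{-p} J_\lambda(\bar k, z).
    \end{equation*}
\end{lemma}

\begin{proof}
    Apply Lemma~\ref{l:std} with reward $-\ell$ and discount factor $\lambda$. It
    shows that $J_\lambda$ is the pointwise limit of $J^0 := 0$ and
    $J^{n+1}(x) := \min_a \{ \ell(x,a) + \lambda \, \EE_{x,a} J^n(x') \}$. The
    inequality is trivial for $J^0$. Suppose that it holds for $J^n$. Let $\bar a$
    attain the minimum at $(\bar k, z)$, and take any $a \in \Gamma(k,z)$. The
    action $(1-\epsilon) a + \epsilon \bar a$ is feasible at the mixed state, and
    it leads to the same mixture of the two successors. Condition \eqref{eq:mix}
    and the induction hypothesis now give the inequality for $J^{n+1}$.
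\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:concave}]
    Given $\bar k \in \KK$, every point of $\ri \KK$ can be written as
    $(1-\epsilon) k + \epsilon \bar k$ with $k \in \KK$ and $\epsilon > 0$. Hence
    $J$ is finite on $\ri \KK \times \ZZ$ by \eqref{eq:fin} and Lemma~\ref{l:mix}.
    Fix $k^\circ \in \ri \KK$. By Lemma~\ref{l:std}, $J$ is Borel and some policy
    $\bar\sigma$ satisfies
    \begin{equation}
        \label{eq:J}
        J(x) = \ell(x, \bar\sigma(x)) + \lambda \, \EE_{x, \bar\sigma(x)} J(x').
    \end{equation}

    \emph{Step 1: The gauge.} We add the scale of the economy to the state. The
    lifted program has endogenous states in the convex cone
    $\hat\KK := \{ (sk, s) : k \in \KK, \ s > 0 \}$. At $(sk,s,z)$, its feasible
    set is $\Gamma(k,z)$, its reward is $\hat r := s \, r(k,z,a)$, and its next
    endogenous state is $(sk', s)$. For a function $v$ on $\XX$, let
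    $\hat v(sk,s,z) := s \, v(k,z)$. The lifted program satisfies the conditions of
    Section~\ref{ss:t} and Assumption~\ref{a:up}, with weight $\hat\kappa$. Its
    Bellman operator sends $\hat v$ to $\widehat{Tv}$. If $v$ is concave in $k$,
    then $\hat v$ is concave and homogeneous of degree one on $\hat\KK$, and hence
    superadditive. Let
    \begin{equation*}
        Y(z) := \{ (m \bar k, m) : m > 0, \ J(\bar k, z) < \infty \}
        \quad \text{and} \quad
        y^\circ := (k^\circ, 1).
    \end{equation*}
    For $y = (m \bar k, m)$ and $x = (sk,s,z)$, let
    \begin{equation*}
        \psi(y,x) := (m + s^\gamma m^{-p}) J(\bar k, z) + \hat\kappa(x).
    \end{equation*}
    This is a gauge, since $\hat\kappa$ is nonnegative and superadditive. Divide
    \eqref{eq:rel} by $s + \delta m$ and set $\epsilon = \delta m/(s + \delta m)$.
    This shows that $\hat v \preceq_\delta \hat g$ is equivalent to \eqref{eq:dc}.

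    \emph{Step 2: Assumption~\ref{a:res} holds.} Take $x$ and $y$ as above,
    $a \in \Gamma(k,z)$ and $\delta > 0$. Let $\bar a := \bar\sigma(\bar k, z)$,
    with loss $\bar\ell$ and next stock $\bar k'$. Write $\bar J := J(\bar k, z)$,
    and set
    \begin{equation*}
        S := s + \theta\delta m, \qquad
        \tilde a := (s a + \theta\delta m \, \bar a)/S, \qquad
        y' := (\theta m \bar k', \theta m).
    \end{equation*}
    Because $\DD_z$ is convex and $F$ is affine, $\tilde a$ is feasible at
    $x + \theta\delta y$ and leads to $x' + \delta y'$. Concavity of $r$ and
    $r \geq -\ell$ give
    \begin{equation}
        \label{eq:rew}
        \hat r(x + \theta\delta y, \tilde a)
        \geq \hat r(x,a) - \theta\delta m \, \bar\ell.
    \end{equation}
    By \eqref{eq:J}, the quantity $\beta \, \EE_z J(\bar k', z')$ is at most
    $\bar J - \bar\ell$. It is also at most
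    $(\beta/\lambda) \bar J \leq \theta^\gamma \bar J$. In particular,
    $y' \in Y(z')$ almost surely. Using each bound once, we get
    \begin{align*}
        \beta \, \EE_z \psi(y', x' + \delta y')
        & \leq \theta m (\bar J - \bar\ell)
            + S^\gamma (\theta m)^{-p} \theta^\gamma \bar J
            + \alpha \hat\kappa(x + \theta\delta y) \\
        & \leq \theta \psi(y, x + \theta\delta y) - \theta m \, \bar\ell.
    \end{align*}
    Multiplying by $\delta$ and using \eqref{eq:rew} gives \eqref{eq:drift}.

    \emph{Step 3: Claims (1) and (2).} Let $v, g \in \uU$ with $v, g \geq -J$. For
    $x$ and $y$ as above, Lemma~\ref{l:mix} with $\epsilon = m/(s+m)$ gives
    \begin{equation*}
        -\hat g(x+y) \leq (s+m)^\gamma m^{-p} J(\bar k, z).
    \end{equation*}
    Also, $\hat v(x) \leq \hat\kappa(x) \leq \hat\kappa(x+y)$. Adding these
    inequalities, and then exchanging $v$ and $g$, we find that
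    \begin{equation}
        \label{eq:diam}
        \hat v \approx_1 \hat g.
    \end{equation}
    If $v \in \cC$, then superadditivity gives
    \begin{equation}
        \label{eq:self}
        \hat v(x + \delta y) \geq \hat v(x) - \delta m J(\bar k, z).
    \end{equation}
    Hence $v \mapsto \hat v$ embeds $\cC$ in the space $\vV$ of the lifted program.

    The image is closed. To see this, let $v_n \in \cC$ and
    $d(\hat v_n, f) \to 0$ with $f \in \vV$. By Lemma~\ref{l:metric}, we have
    $f(x) = \lim_n \hat v_n(x + \delta_n y^\circ)$ for every sequence
    $\delta_n \to 0$ with $\delta_n > d(\hat v_n, f)$. Thus $f$ is concave on
    $\hat\KK$, and $f \geq -\hat J$ by \eqref{eq:self}. Given $t > 0$, choose
    $\delta_n$ so that $t\delta_n$ is also such a sequence. Comparing the two limits
    shows that $f$ is homogeneous of degree one. Hence $f$ is the lift of a member
    of $\cC$.

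    The operator $T$ preserves concavity in $k$. If $v \geq -J$, then
    $Tv \geq T_{\bar\sigma} v \geq -J$ by \eqref{eq:J}. Thus $T\cC \subset \cC$.
    Clearly $0 \in \cC$, and $v^* = \lim_n T^n 0$ lies in $\cC$ by
    Lemma~\ref{l:std}. Claim (1) now follows from Theorem~\ref{t:main} and
    \eqref{eq:diam}. For any $v \in \uU$ with $v \geq -J$, \eqref{eq:diam} and
    \eqref{eq:step} give
    \begin{equation}
        \label{eq:iter}
        \widehat{T^n v} \approx_{\theta^n} \widehat{v^*}.
    \end{equation}
    Claim (2) follows from \eqref{eq:iter} and Lemma~\ref{l:metric}(2).

    \emph{Step 4: Claim (3).} Fix a state $(k,z)$ where $J$ is finite. Let
    $v, g \in \uU$ satisfy $v, g \geq -J$ and $\hat v \preceq_\delta \hat g$. If
    $\delta < 1$, then \eqref{eq:dc} with $\bar k = k$ and $\epsilon = \delta$ gives
    \begin{equation*}
        v - g \leq \delta (v + 2J + \kappa) \leq 2\delta (J + \kappa).
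    \end{equation*}
    If $\delta \geq 1$, the same bound follows from $v - g \leq J + \kappa$. This
    proves (a) and, in view of \eqref{eq:iter}, also (b).

    For (c), put $g := T^n v$, so that $d(g,Tg) \leq \theta^n$. Apply
    Theorem~\ref{t:main}(3) to $\hat g$, with $y = (k,1)$ and
    $x = ((1-\delta) k, 1-\delta, z)$. The scale then stays at one, so the reserve
    plan is a plan for the original program starting from $(k,z)$. Its value is at
    least
    \begin{equation*}
        (1-\delta) g - \delta (2J + \kappa)
        \geq g - 2\delta (J + \kappa)
        \geq v^* - 4\delta (J + \kappa). \qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:liquid}]
    By \eqref{eq:ret}, $\phi(z) = 1 + \lambda \, \EE_z [R^{-p} \phi(z')]$. Given
    $(x,a)$, $y$ and $\delta$, take $\tilde a$ from Assumption~\ref{a:liq} with
    $s = \theta\delta y$, and set $y' := \theta R y$. The successor is
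    $x' + \delta y'$, the reward does not fall, and
    \begin{equation*}
        \beta \, \EE_z \psi(y', x' + \delta y')
        \leq \theta^{-p} (\beta/\lambda) \phi(z) y^{-p}
            + \alpha \kappa(x + \theta\delta y)
        \leq \theta \psi(y, x + \theta\delta y).
    \end{equation*}
    Thus Assumption~\ref{a:res} holds. Let $v$ be as in claim (2), and let
    $\delta \geq \max\{1, M'\}$. Then $v(x) \leq \delta\kappa(x + \delta y)$ and
    \begin{equation*}
        -v(x + \delta y)
        \leq M' \kappa(x + \delta y) + M' \phi(z) (\delta y)^{-p}
        \leq \delta\psi(y, x + \delta y).
    \end{equation*}
    Hence $v \approx_\delta 0$. Since $\phi \geq 1$, this applies to $v = T0$, and
    claim (1) follows.

    For general $v$ as in claim (2), we now have $v \approx_{\delta_0} v^*$ for some
    finite $\delta_0$. By \eqref{eq:step}, $T^n v \approx_{\delta_n} v^*$ with
    $\delta_n := \theta^n \delta_0$. If $Tv = v$, then $v = v^*$ by
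    Lemma~\ref{l:metric}(2). Next, fix $(h,z)$ and omit it from the notation.
    Taking $y = 1$ gives, for $w > \delta_n$,
    \begin{equation*}
        v^*(w - \delta_n) - \delta_n \psi(1, w)
        \leq T^n v(w)
        \leq v^*(w + \delta_n) + \delta_n \psi(1, w + \delta_n).
    \end{equation*}
    By Assumption~\ref{a:liq}, $T$ preserves monotonicity in $w$, so
    $v^* = \lim_n T^n 0$ is nondecreasing. It is finite for $w > 0$, as we see by
    applying $0 \preceq_\delta v^*$, for large $\delta$, at zero wealth with
    $y = w/\delta$. Hence $v^*$ is differentiable at almost every $w > 0$. At each
    such point the last display gives $T^n v - v^* = O(\theta^n)$.

    For the converse, cake eating satisfies Assumptions~\ref{a:up}, \ref{a:con} and
    \ref{a:liq}, with $\kappa = 0$ and $\ell = -r$. Every policy has
    $c_t \leq w R_1 \cdots R_t$, so $J_\lambda(w,z) \geq w^{-p} \phi(z)$. If
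    \eqref{eq:ret} fails for every $\lambda > \beta$, then \eqref{eq:fin} fails. The
    claim now follows from Theorem~\ref{t:nec}, whose proof does not use the
    present theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
    Let $v_n := T^n 0$ and $B_n := -T_{\sigma^*}^n 0$, so that
    $-v^* = B_n + \tau_n$. The lower bound in \eqref{eq:tail} follows from
    $v_n \geq -B_n$. For the upper bound, we claim that
    \begin{equation}
        \label{eq:ind}
        v^*((1-\epsilon) k + \epsilon \bar k, z)
        \geq -(1-\epsilon) B_n(k,z) + \epsilon v_n(\bar k, z)
        - (1-\epsilon)^{-p} \tau_n(k,z)
    \end{equation}
    for all $n$, $k$, $\bar k$, $z$ and $\epsilon \in (0,1)$. Every term on the right
    is nonpositive, so the sum is well defined. For $n = 0$, the claim is
    Lemma~\ref{l:mix} with $\lambda = \beta$ and the roles of $k$ and $\bar k$
    exchanged.

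    Suppose that \eqref{eq:ind} holds for $n$. Let $a := \sigma^*(k,z)$, and let
    $\bar a$ be $v_n$-greedy at $(\bar k, z)$. Denote the corresponding next stocks
    by $k'$ and $\bar k'$. Use the action $(1-\epsilon) a + \epsilon \bar a$ in the
    equation $v^* = Tv^*$. By concavity, the left side of \eqref{eq:ind} is at least
    \begin{equation*}
        (1-\epsilon) r(k,z,a) + \epsilon r(\bar k, z, \bar a)
        + \beta \, \EE_z v^*((1-\epsilon) k' + \epsilon \bar k', z').
    \end{equation*}
    Apply the induction hypothesis inside the expectation. Since
    $B_{n+1} = \ell + \beta \, \EE B_n$ and $\tau_{n+1} = \beta \, \EE \tau_n$ under
    $\sigma^*$, we obtain \eqref{eq:ind} for $n+1$.

    Now set $\bar k = k$ at a state where $v^*$ is finite. Rearranging
    \eqref{eq:ind} gives
    \begin{equation*}
        \epsilon (v_n + B_n) \leq \left[ (1-\epsilon)^{-p} - 1 \right] \tau_n.
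    \end{equation*}
    Dividing by $\epsilon$ and letting $\epsilon \to 0$ yields
    $v_n + B_n \leq p \, \tau_n$. Hence $v_n - v^* \leq \gamma \tau_n$.

    Statement (a) implies (b) by Theorem~\ref{t:concave}. Statement (b) implies (c)
    because $v^*$ is a fixed point of $T$. Suppose that (c) holds. At each state
    named in (c), \eqref{eq:tail} gives
    $\beta^n \EE_x \ell(x_n, \sigma^*(x_n)) \leq \tau_n(x) = O(\theta^n)$. Hence
    $\sigma^*$ has finite loss there for every $\lambda \in (\beta, \beta/\theta)$,
    which is (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slow}]
    Let $f := -u \geq 1$. We first show that
    \begin{equation}
        \label{eq:nd}
        \sup_{c > 0} f(bc)/f(c) = \infty \quad \text{for every } b \in (0,1).
    \end{equation}
    Suppose instead that $f(bc) \leq M f(c)$ for all $c > 0$. Convexity then gives
    $-c f'_-(c) \leq M f(c)/(1-b)$. Integrating this bound on the derivative of
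    $\ln f$ yields \eqref{eq:el} with $p = M/(1-b)$, a contradiction.

    The program is built from dates $0 < t_1 < t_2 < \cdots$, probabilities $\pi_j$
    and numbers $q_j > 0$, all chosen below. Fix $q_0 > 0$ with
    $s := -q_0 f'_+(q_0) > 0$. At date zero the agent chooses $a \in [0,1]$,
    consumes $q_0 (2-a)$ and sets $k' = a$. At later dates her only action is
    $a = k$, so the stock never changes. Consumption at those dates is one, except
    that at date $t_j$, independently and with probability $\pi_j$, it is $q_j k$.
    The exogenous state records the date and whether this event occurs, and $z_0$
    is the state at date zero. The program is concave. Define
    \begin{equation*}
        G_j(a) := f(q_0 (2-a)) + \sum_{i=1}^{j} \beta^{t_i} \pi_i f(q_i a),
        \qquad
        \Delta_j := G_j(1) - \min_{a \in [0,1]} G_j(a).
    \end{equation*}

    Let $a_j := 1 - 2^{-j}$ and $t_1 := 1$. Given $t_j$, use \eqref{eq:nd} to choose
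    $q_j$, and then define $\pi_j$, so that
    \begin{equation*}
        \frac{f(a_{j+1} q_j)}{f(a_j q_j)} \leq 4^{-j-1} \min\{s, \beta^{t_j}\}
        \quad \text{and} \quad
        \pi_j := \frac{\beta^{-t_j}}{f(a_j q_j)}.
    \end{equation*}
    Then $\pi_j \leq \pi_j f(q_j) \leq 4^{-j-1}$. By convexity, the left derivative
    of $\beta^{t_j} \pi_j f(q_j a)$ at $a = 1$ is at least the slope of its chord
    over $[a_{j+1}, 1]$, and hence at least $-2^{-j-1} s$. The left derivative of
    $G_j$ at $1$ is therefore at least $s/2$, so $\Delta_j > 0$. Now choose
    $t_{j+1} > t_j$ with $\eta_{t_{j+1}} \leq \Delta_j$. This completes the
    construction.

    Claim (1) holds because $\sum_j \pi_j f(q_j) < \infty$. If $a < 1$, then
    $\beta^{t_j} \pi_j f(q_j a) \geq 1$ for all large $j$, so lifetime loss is
    infinite. Hence $a = 1$ is optimal. For $n = t_{j+1}$, the loss over the first
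    $n$ periods is $C_n + G_j(a)$, where $C_n$ does not depend on $a$. It follows
    that $-v^*(k,z_0) \geq C_n + G_j(1)$ and $-T^n 0(k,z_0) = C_n + \min G_j$. Thus
    $T^n 0(k,z_0) - v^*(k,z_0) \geq \Delta_j \geq \eta_n$, which is claim (2).
\end{proof}

\end{document}
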